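\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}

\title{Packing dimension of the Brownian points of infinite multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the set of points from which a planar Brownian motion makes asymptotically $\alpha\log(1/r)$ excursions to distance $r$. Its Hausdorff dimension is $2-c^*\alpha$, for a constant $c^*>0.61$ whose value is unknown. We prove that its packing dimension is exactly $2-\alpha\log(4/e)$ for all small $\alpha$. We also prove that the packing dimension exceeds the Hausdorff dimension for every $\alpha\in(0,2/c^*)$, and that it is not an affine function of $\alpha$.
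\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In \cite{BBK}, in order to put a natural measure on the points of infinite multiplicity of planar Brownian motion \cite{DEK,LeGall}, R.~Bass, K.~Burdzy and D.~Khoshnevisan introduced the sets
\[
\cT_\alpha=\Big\{x\in\DD:\ \lim_{r\to0}\frac{N(x,r)}{\log(1/r)}=\alpha\Big\},\qquad \alpha>0.
\]
Here the Brownian motion $W$ starts from $0$ and is stopped when it leaves the unit disc $\DD$, and $N(x,r)$ is the number of its excursions from $x$ which reach distance $r$ from $x$. The number $\alpha$ plays the role of a local time at $x$. They bounded the Hausdorff dimension of $\cT_\alpha$ from above by $2-\alpha/e$, and from below by $2-\alpha$ when $\alpha<\frac12$. The lower bound was extended to $\alpha<2$ in \cite{AHS,Jego}. Finding this dimension is the sixth of the open problems listed by M\"orters and Peres \cite{MP}.

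In \cite[Theorems 1.1 and 1.3]{AQZ}, A\"id\'ekon, Qian and Zeitouni showed that there is a constant $c^*\in(0.61,0.76)$ such that, for each $\alpha$, almost surely,
\begin{equation}\label{eq:AQZ}
\dimH\cT_\alpha=2-c^*\alpha\quad\text{if }\alpha\le 2/c^*,\qquad\qquad \cT_\alpha=\emptyset\quad\text{if }\alpha>2/c^*.
\end{equation}
The constant is only known implicitly, as a limit of variational problems.

They also observed that coverings by discs of equal size do not give the right upper bound, and they use discs of many different sizes instead. Such coverings do not control the packing dimension $\dimP\cT_\alpha$. As far as we know, the latter has not been found for any $\alpha\in(0,2/c^*)$. It lies between $2-c^*\alpha$ and the bound $2-\alpha/e$ which one gets by counting the crossings of one annulus. In particular, it was not known whether the two dimensions agree, that is, whether $\cT_\alpha$ is a fractal in the sense of Taylor \cite{Taylor}. They do agree for the perfectly thick points of Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}, which are defined from the occupation measure, and for which coverings by discs of equal size are optimal.

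We show here that the two dimensions differ on the whole interval $(0,2/c^*)$, and that for small $\alpha$ the packing dimension has a closed form. Let $\cT_{\ge\alpha}\supseteq\cT_\alpha$ be the set where $\liminf_{r\to0}N(x,r)/\log(1/r)\ge\alpha$, and let
\[
\kappa=\log(4/e)=0.386\ldots
\]

\begin{maintheorem}\label{th:exact}
There exists $\alpha_0>0$ such that the following holds.
\begin{itemize}
\item Almost surely, for all $\alpha>0$, $\ \dimP\cT_{\ge\alpha}\le\max(2-\kappa\alpha,0)$.
\item For each $\alpha\in(0,\alpha_0)$, almost surely,
\[
\dimP\cT_\alpha=\dimP\cT_{\ge\alpha}=2-\kappa\alpha .
\]
\end{itemize}
\end{maintheorem}

\begin{maintheorem}\label{th:gap}
Let $\alpha\in(0,2/c^*)$.
\begin{itemize}
\item Almost surely,
\[
\dimP\cT_\alpha-\dimH\cT_\alpha\ \ge\ (c^*-\kappa)\min\Big(\alpha,\ \alpha_0\big(1-\tfrac{c^*\alpha}{2}\big)\Big)\ >\ 0.
\]
\item If $\alpha>2$, then almost surely $\dimP\cT_{\ge\alpha}<2-\kappa\alpha$.
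\end{itemize}
\end{maintheorem}

Since $2/c^*>2$, the last point shows that some restriction on $\alpha$ is necessary in the second point of Theorem \ref{th:exact}. It also shows that the packing spectrum, unlike \eqref{eq:AQZ}, is not affine. We do not find the largest possible $\alpha_0$, and beyond it we only obtain the bounds stated above. The proof of Theorem \ref{th:exact} does not use \cite{AQZ}.

Let us finally indicate the origin of our tools. The second moment computation on excursion counts, and the decoupling Lemma \ref{le:decouple}, follow \cite{DPRZ}. Producing exceptional points by tilting the law of the excursions goes back to \cite{BBK}, and is also used in \cite{AHS,AQZ}. Proposition \ref{prop:transfer} is a planar analogue of a principle known for tree-indexed processes \cite{LP,BP}: a behaviour occurs along some ray when its likelihood ratio grows more slowly than the tree.

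\section{Notation and main ideas}

The letter $C$ denotes a finite constant which may change from line to line, and $D(x,r)$ is the open disc with centre $x$ and radius $r$.

A \emph{path} is a continuous map $\gamma$ from a compact interval to $[0,\infty]$. Paths are considered up to non-decreasing changes of time, so that flat stretches are ignored. The \emph{trace} of $\gamma$ on a finite set of levels is the list of its successive visits to these levels, immediate repetitions being erased. For $s<t\le\infty$, we let $N_\gamma(s,t)$ be the number of upcrossings of $[s,t]$ by $\gamma$. By compactness it is finite, and $N_\gamma(s,t)=N_\gamma(s,\infty)$ when $t$ is large enough. The minimum of $\gamma$ between two consecutive visits to $\infty$ is called a \emph{dip}.

For $x\in\DD$, we set $R_x=\log(2/|W-x|)$, and we write $N_x$ for $N_{R_x}$. The difference between $N_x(s,\infty)$ and $N(x,2e^{-s})$ is bounded, so that
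\[
x\in\cT_\alpha\iff N_x(s,\infty)/s\underset{s\to\infty}{\longrightarrow}\alpha .
\]
For fixed $x\ne0$, the path $R_x$ is a time-changed linear Brownian motion.

For $a<b$, let $\bB_{b,a}$ be the law of a linear Brownian motion started from $b$ and stopped when it hits $a$. Concatenating such pieces also defines $\bB_{\infty,a}$. We write $\bB^t_{b,a}$ for the image of $\bB_{b,a}$ under the truncation $\gamma\mapsto\gamma\wedge t$. It does not depend on $b\ge t$. By the strong Markov property,
\begin{equation}\label{eq:ruin}
\bB_{b,0}\big(N_\gamma(s,t)\ge k\big)\le (s/t)^k .
\end{equation}

Consider a Brownian motion started from $1$ and stopped when it leaves $(0,2)$. The probability that it ends at $2$ with minimum in $\dd m$ is $(2-m)^{-2}\dd m$, for $m\in(0,1)$. Restricting its law to the paths which end at $2$, and weighting it by
\begin{equation}\label{eq:psi}
e^{\psi(m)},\qquad\text{where }\ \psi(m)=2\log(2-m),\qquad \int_0^1\psi(m)\dd m=2\kappa,
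\end{equation}
we get a probability measure $\bA$ under which the minimum is uniform on $(0,1)$. A path with law $\bA$ is called an \emph{ascent}.

A \emph{profile} is a path from $1$ to $0$. We say that a random profile $\gamma$ has \emph{rate} $a$ if $N_\gamma(s,\infty)/s\to a$ almost surely. We say that it has \emph{cost at most} $h$ if there is an event $E$ of positive probability such that, as $t\to\infty$ along the integers,
\[
\PP(E,\ \gamma\wedge t\in\cdot\,)\le e^{h(t)+o(t)}\,\bB^t_{1,0}.
\]
This is an inequality between measures, and the term $o(t)$ is deterministic.

We use two standard facts about packing dimension \cite[Chapters 2 and 10]{Falconer}. It is countably stable and at most the upper box dimension. Besides, $\dimP A\ge d$ as soon as $A$ carries a non-zero finite measure $\mu$ such that
\begin{equation}\label{eq:local}
\limsup_{r\to0}\frac{\log\mu(D(x,r))}{\log r}\ge d\qquad\text{for $\mu$-almost every }x.
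\end{equation}

\medskip
The upper bounds are proved in Section \ref{sec:upper}. In Section \ref{sec:profile}, we build a profile whose cost is as small as possible along a sparse sequence of levels. Section \ref{sec:plane} turns profiles into subsets of the plane, and the lower bounds follow in Section \ref{sec:lower}.

The picture is the following. Seen at resolution $e^{-T}$, a point of $\cT_\alpha$ has at least about $\alpha s$ upcrossings of $[s,T]$, for each $s$. The cheapest way to get them is to impose $\alpha T/2$ rescaled ascents from $T/2$ to $T$, and by \eqref{eq:psi} this costs $\kappa\alpha T$. There are thus about $e^{(2-\kappa\alpha)T}$ candidate discs. The difficulty is that these upcrossings must then be extended to infinity. The exponent $2-\kappa\alpha$ is preserved if doing so up to level $t$ costs less than $2(t-T)$ more, \emph{including when $t$ is very close to $T$}. For this reason we intervene as late as possible: each piece of the path evolves freely above $T$, and is only helped near the level at which it would have died.

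\section{Coverings at a single scale}\label{sec:upper}

This section contains the proof of the first point of Theorem \ref{th:exact} and of the second point of Theorem \ref{th:gap}.

\subsection{A one-dimensional estimate}

\begin{lemma}\label{le:upper}
Fix $K>0$. For real $n\ge1$, let $A_n$ be the event that $N_\gamma(s,2)\ge ns-K$ for all $s\in[0,1]$. Then, uniformly in $b>0$,
\[
\bB_{b,0}(A_n)\le Cn\,e^{-2\kappa n}.
\]
Besides, if $0<s<t<1$ and $\nu<(1-\frac s2)^2\frac{st}{t-s}$, there is $\delta>0$, which does not depend on $K$, such that
\[
\bB_{b,0}\big(A_n,\ N_\gamma(s,t)\le\nu n\big)\le Cn\,e^{-(2\kappa+\delta)n}.
\]
\end{lemma}

\begin{proof}
We may assume $n>K+1$, so that on $A_n$ the path visits $2$. After its first visit to $2$, it goes down to $1$ and then leaves $(0,2)$. If it leaves through $2$, this is repeated. Let $G$ be the number of pieces from $1$ to $2$ obtained in this way, and let $m_1,\dots,m_G$ be their minima. On $A_n$, we have $\#\{i:m_i\le s\}\ge ns-K-1$ for all $s\in[0,1]$. In particular $G\ge n-K-1$. Since $\psi$ decreases from $\psi(0)<2$ to $\psi(1)=0$,
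\[
\sum_{i=1}^G\psi(m_i)=\int_0^1\#\{i:m_i\le s\}\,|\psi'(s)|\dd s\ge2\kappa n-2(K+1).
\]
On $\{G=g\}$, the law of the $g$ pieces weighted by $\exp\sum_i\psi(m_i)$ is at most $\bA^{\otimes g}$. Hence, for any event $F$ which depends on these pieces,
\begin{equation}\label{eq:tilt}
\bB_{b,0}(A_n,\ G=g,\ F)\le Ce^{-2\kappa n}\,\bA^{\otimes g}(F).
\end{equation}
The event $G>2n$ has probability at most $4^{-n}$, and $\log4>2\kappa$. The first bound follows by summing \eqref{eq:tilt} over $g\le2n$.

For the second one, consider a Brownian motion started from $1$ and stopped when it leaves $(0,2)$. It completes a $k$-th upcrossing of $[s,t]$ with probability $\frac1{2-s}\,\frac st\,\big(\frac{2-t}{2-s}\,\frac st\big)^{k-1}$, and it then ends at $2$ with probability $t/2$. The sum over $k$ of these products is $\frac{st}{4(t-s)}$. When there is an upcrossing, the weight $e^{\psi(m)}$ is at least $(2-s)^2$. The mean of $N_\gamma(s,t)$ under $\bA$ is therefore at least $(1-\frac s2)^2\frac{st}{t-s}>\nu$.

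Let $F$ be the event that the $g$ pieces make at most $\nu n$ upcrossings of $[s,t]$ in total. By Chernoff's bound for the lower tail of a sum of non-negative i.i.d.\ variables, $\bA^{\otimes g}(F)\le Ce^{-\delta n}$ for some $\delta>0$ and all $g\ge n-K-1$. We take $\delta<\log4-2\kappa$ and sum \eqref{eq:tilt} again.
\end{proof}

\subsection{Proof of the upper bounds}

In this subsection we let $W$ continue after its exit from $\DD$. For $z\in\DD$, we let $\tilde N_z\ge N_z$ count the upcrossings made by $R_z$ until it hits $0$. For $T>0$, let $\mathcal Z_T\subset\DD\setminus\{0\}$ be a set of at most $Ce^{2T}$ points which is $e^{-T}$-dense in $\DD$.

For $a,K>0$, let $\mathcal S_{a,K}$ be the set of points $x\in\DD$ such that $N_x(s,\infty)\ge as-K$ for all $s\ge0$. If $a<\alpha$, then $\cT_{\ge\alpha}\subseteq\bigcup_{K\in\mathbb N}\mathcal S_{a,K}$. Let $x\in\mathcal S_{a,K}$ and $|z-x|\le e^{-T}$. Then $\tilde N_z(s,T)\ge N_x(s-1,\infty)$ for $1\le s\le T/2$, so that
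\begin{equation}\label{eq:candidate}
\tilde N_z(s,T)\ge as-K-a\qquad\text{for all }s\in[0,T/2].
\end{equation}
We apply Lemma \ref{le:upper} to the path $\frac2TR_z$, with $n=aT/2$. The expected number of points $z\in\mathcal Z_T$ which satisfy \eqref{eq:candidate} is at most $CTe^{(2-\kappa a)T}$. By Markov's inequality and the Borel--Cantelli lemma along the integers $T$, the upper box dimension of $\mathcal S_{a,K}$ is almost surely at most $\max(2-\kappa a,0)$. Letting $a$ range over the rationals gives the first point of Theorem \ref{th:exact}.

Assume now $\alpha>2$, and fix $2<\beta<\beta'<\alpha$. Choose $\theta<1$ close to $1$, and $t>0$ small, so that
\[
\nu:=\frac{\beta\,t}{\beta'\log(1/\theta)}<\Big(1-\frac{\theta t}2\Big)^2\frac{\theta t}{1-\theta}.
\]
Set $\tau=tT/2$. We claim that almost surely, for all large integers $T$,
\begin{equation}\label{eq:apriori}
\sup_{z\in\DD}\tilde N_z(\theta\tau,\tau)\le\frac{\beta\tau}{\log(1/\theta)}.
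\end{equation}
Indeed, let $z'\in\mathcal Z_\tau$ be within distance $e^{-\tau}$ of $z$. Then $\tilde N_z(\theta\tau,\tau)$ is at most the number of upcrossings of $[\theta\tau+1,\tau-1]$ made by $R_{z'}$ before it hits $-1$. By \eqref{eq:ruin}, this number exceeds the right-hand side of \eqref{eq:apriori} with probability at most $(\theta+2/\tau)^{\beta\tau/\log(1/\theta)}\le Ce^{-\beta\tau}$. Since $\beta>2$, this is summable over $z'$ and $T$, which proves the claim.

For $a\in(\beta',\alpha)$ and $n=aT/2$, the right-hand side of \eqref{eq:apriori} is at most $\nu n$. To cover $\mathcal S_{a,K}$, we thus only need the points $z\in\mathcal Z_T$ which satisfy both \eqref{eq:candidate} and $\tilde N_z(\theta\tau,\tau)\le\nu n$. The second part of Lemma \ref{le:upper}, with $s=\theta t$, then replaces $\kappa$ with $\kappa+\delta/2$ in the previous argument, and $\delta$ depends neither on $a$ nor on $K$. We obtain $\dimP\cT_{\ge\alpha}\le\max(2-(\kappa+\delta/2)\alpha,0)$. Since $2-\kappa\alpha>0$ for $\alpha<2/c^*$, the second point of Theorem \ref{th:gap} follows.

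\section{A profile which is cheap at sparse levels}\label{sec:profile}

Let $T_k=2^{2^k}$ for $k\ge0$. Let $T(t)$ be the largest $T_k$ which is at most $t$, with $T(t)=0$ for $t<2$. The whole section is devoted to the following statement.

\begin{proposition}\label{prop:profile}
There is a constant $C_0\ge1$ such that, for every $a>0$, there exists a random profile with rate $a$ and cost at most $a\Phi$, where
\[
\Phi(t)=\kappa\,T(t)+C_0\,\big(t-T(t)\big).
\]
\end{proposition}

\subsection{Sending a Brownian piece to infinity}

Let $\ell\ge0$ and $u>0$. A \emph{staircase} with base $\ell$ and size $u$ is the concatenation, over $i\ge0$, of independent Brownian motions from $\ell+2^iu$ to $\ell+2^{i+1}u$, each conditioned to avoid $\ell+2^{i-1}u$. It is a path from $\ell+u$ to $\infty$, and each of the conditioning events has probability $\frac13$. A \emph{spike} is a staircase followed by an independent path with law $\bB_{\infty,\ell+u}$. It visits $\infty$ exactly once.

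Fix a level $t$, and let $k$ be the number of $i\ge0$ with $\ell+2^{i-1}u<t$. Only the first $k$ pieces of the staircase can go below $t$. If $t-\ell\le u/2$, then $k=0$ and the spike disappears when we truncate at $t$. Otherwise,
\begin{equation}\label{eq:stair}
3^k\le16\,\big((t-\ell)/u\big)^2.
\end{equation}
After truncation at $t$, the law of the staircase is at most $3^k$ times the law of a Brownian motion run from $\ell+u$ to the level $\ell+2^ku\ge t$, restricted to the event that it stays above $\ell$. The same holds for the spike, if we let this Brownian motion continue until it is back at $\ell+u$.

By the strong Markov property, this has the following consequence. Take a Brownian motion stopped at a level lower than $\ell$, and insert an independent spike at a stopping time at which it is at $\ell+u$. On the event that this time is finite, the truncated law of the new path is at most $3^k$ times the truncated Brownian law. The operation can be repeated on the part of the path which follows the spike.

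From now on, $b=2-\frac1{16}$.

\begin{lemma}\label{le:spikes}
There are two random paths $\zeta_1,\zeta_2$ from $2$ to $b$, with values in $[b,\infty]$, with the following properties.
\begin{itemize}
\item The path $\zeta_1$ visits $\infty$ exactly once.
\item The path $\zeta_2$ visits $\infty$ once or twice, and the intensity measure of its dip is the Lebesgue measure on $(b,2)$.
\item For $\varepsilon\ge0$ and $t=2+\varepsilon$, the law of $\zeta_i\wedge t$ has a density $f_i$ with respect to $\bB^t_{2,b}$, and
\[
\EE\big[f_i(\zeta_i\wedge t)^{1/8}\big]\le1+C\varepsilon .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ have law $\bB_{2,b}$. All the spikes below have base $2$ and are independent of everything else, given their size.

$\diamond$ Let $U_1$ be the largest $u\in2^{\mathbb Z}$ such that $B$ reaches $2+u$. We obtain $\zeta_1$ by inserting a spike of size $U_1$ at the first visit of $B$ to $2+U_1$. If $U_1=u$, then $B$ does not reach $2+2u$, so that $\PP(U_1=u)\le32u$.

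$\diamond$ To define $\zeta_2$, we first pick, independently of $B$, the value $u\in\{2^{-j}:j\ge5\}$ with probability $9u$. With the remaining probability $\frac7{16}$, we pick nothing. Given $u$, let $\sigma_1$ be the first visit of $B$ to $2+u$, and let $\sigma_2$ be its first visit to $2+u$ after it has hit $2-u$. We say that $B$ is a candidate if $\sigma_1$ comes before the first visit to $2-u$, and $\sigma_2$ comes before the first visit to $2-2u$. In that case, let $2-Y$ be the minimum of $B$ on $[\sigma_1,\sigma_2]$. Given $u$,
\[
\PP(\text{candidate},\ Y\in\dd y)=\frac12\cdot\frac{2u}{(u+y)^2}\dd y,\qquad u<y<2u.
\]
We accept a candidate with probability $(u+Y)^2/(9u^2)\le1$. Altogether,
\[
\PP(\text{accepted},\ Y\in\dd y)=\dd y\qquad\text{on }(0,\tfrac1{16}).
\]
If $B$ is accepted, we obtain $\zeta_2$ by inserting spikes of size $U_2=u$ at $\sigma_1$ and $\sigma_2$, and its dip is $2-Y$. Otherwise we set $\zeta_2=\zeta_1$ and $U_2=U_1$. The first two points hold, and $\PP(U_2=u)\le33u$.

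$\diamond$ Fix $i\in\{1,2\}$. On $\{U_i\ge2\varepsilon\}$, we have $\zeta_i\wedge t=B\wedge t$, so this event contributes at most $1$ to the density. Let $u<2\varepsilon$. On $\{U_i=u\}$, we have inserted either one spike at the hitting time of $2+u$, or two spikes at $\sigma_1$ and $\sigma_2$. These are stopping times once $u$ is fixed. By \eqref{eq:stair}, this event contributes a density $\phi_u$ with
\[
\phi_u\le C(\varepsilon/u)^4,\qquad\int\phi_u\le33u,\qquad\text{hence}\qquad\int\phi_u^{9/8}\le C(\varepsilon u)^{1/2},
\]
the integrals being taken with respect to $\bB^t_{2,b}$. Let $\phi$ be the sum of the $\phi_u$ over the dyadic $u<2\varepsilon$. Then $\int\phi\le C\varepsilon$, and Minkowski's inequality gives $\|\phi\|_{9/8}\le C\sum_u(\varepsilon u)^{4/9}\le C\varepsilon^{8/9}$. Since $f_i\le1+\phi$,
\[
\EE\big[f_i(\zeta_i\wedge t)^{1/8}\big]=\int f_i^{9/8}\le\int\big(1+3\phi+3\phi^{9/8}\big)\le1+C\varepsilon.\qedhere
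\]
\end{proof}

\subsection{The construction at one scale}

A path with law $\bB_{2,1}$ alternates between pieces from $2$ to $b$ and \emph{connectors}, which start from $b$ and stop at $1$ or $2$. The last connector is the only one which stops at $1$. Given the connectors, the pieces are independent with law $\bB_{2,b}$. We replace the first piece with a copy of $\zeta_2$. If there are at least two pieces, we also replace the last one with an independent copy of $\zeta_1$. The resulting path from $2$ to $1$ is called a \emph{block}.

A block has at most two dips. One may come from $\zeta_2$. The other exists when there are at least two pieces, and it is the minimum of all the connectors but the last. For $s\in(1,b)$, this second dip exists and is at most $s$ exactly when the original path returns to $2$ after hitting $s$, which has probability $s-1$. Therefore,
\begin{equation}\label{eq:dips}
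\text{the intensity measure of the dips of a block is the Lebesgue measure on }(1,2).
\end{equation}

For $n\ge0$, let $\Gamma_n$ be the path from $2$ to $0$ obtained by concatenating the following independent paths: a Brownian motion from $2$ to $1$; then, $n$ times, an ascent followed by a block; and finally a Brownian motion from $1$ to $0$.

\begin{lemma}\label{le:onescale}
There is a constant $C$ with the following property. For all $n\ge0$, $t>0$ and $y\ge\max(1,(nt)^{3/4})$, there is an event $E$ with $\PP(E^c)\le Ce^{-\sqrt y/C}$ such that
\[
\PP(E,\ \Gamma_n\wedge t\in\cdot\,)\le e^{n\Lambda(t)+Cy}\,\bB^t_{2,0},\qquad\text{where}\quad
\Lambda(t)=\begin{cases}Ct&\text{if }t<2,\\ 2\kappa+C\log(t-1)&\text{if }t\ge2.\end{cases}
\]
\end{lemma}

\begin{proof}
We may assume $n\ge1$.

$\diamond$ Let first $t=2+\varepsilon\ge2$. Consider the list of all the truncated paths from which $\Gamma_n$ is made, including the pieces and connectors of each block. We compare it with the corresponding list for a Brownian motion from $2$ to $0$, restricted to the event that this motion makes at least $n$ upcrossings of $[1,2]$. The density of the first list with respect to the second is
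\[
\prod_{i=1}^ne^{\psi(m_i)}F_i .
\]
Here $m_i$ is the minimum of the $i$-th ascent, and $F_i$ is the product of the densities of Lemma \ref{le:spikes} over the one or two modified pieces of the $i$-th block. The $m_i$ are independent and uniform. The $F_i$ are independent, with $\EE[F_i^{1/8}]\le(1+C\varepsilon)^2$. By \eqref{eq:psi} and the inequalities of Hoeffding and Markov,
\[
\PP\Big(\sum_i\psi(m_i)>2\kappa n+y\Big)\le e^{-y^2/n},\qquad
\PP\Big(\prod_iF_i>(1+C\varepsilon)^{16n}e^{y}\Big)\le e^{-y/8}.
\]
Let $E$ be the event that neither of these happens. Since $n\le2y^{4/3}$, it has the required probability. On $E$, the density is at most $\exp(2\kappa n+Cn\log(1+\varepsilon)+2y)$. The bound is preserved when we concatenate the paths of the list.

$\diamond$ For $\frac12\le t<2$, we still have $n\le2y^{4/3}$. We use the previous argument at level $2$, and then truncate at $t$.

$\diamond$ Let finally $t<\frac12$. Apart from the final Brownian motion, only the ascents go below $t$. Let $G_i$ be the number of upcrossings of $[t,2t]$ made by the $i$-th ascent, and $G=\sum_iG_i$. We see each upcrossing as a path, from the time at which $t$ is reached to the next visit to $2t$. Let $\bU$ be the law of a Brownian motion from $t$ to $2t$, restricted to the event that it avoids $0$. Its mass is $\frac12$.

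The weight $e^{\psi}$ is at most $4$. After its last upcrossing, an ascent goes from $2t$ to $2$ without hitting $t$, which for a Brownian motion has probability $t/(2-t)\le t$. Hence, for $g\ge1$, the joint law of the upcrossings of the $i$-th ascent, on $\{G_i=g\}$, is at most $4t\,\bU^{\otimes g}$. We sum over the values of $(G_1,\dots,G_n)$, according to the number $k$ of those which are non-zero. On $\{G=g\}$, the joint law of all the upcrossings is at most
\[
\sum_k\binom nk(4t)^k\binom{g-1}{k-1}\bU^{\otimes g}\le e^{4nt}2^g\,\bU^{\otimes g}.
\]
The last bound also holds for $g=0$. Now $\Gamma_n\wedge t$ is the concatenation of the truncated upcrossings and of an independent path with law $\bB^t_{t,0}$. The image of $\bU^{\otimes g}\otimes\bB_{t,0}$ under truncation and concatenation is the truncated law of a Brownian motion from $t$ to $0$, restricted to the event that it makes at least $g$ upcrossings of $[t,2t]$. It is thus at most $\bB^t_{2,0}$. With $E=\{G\le30nt+y\}$, we get
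\[
\PP(E,\ \Gamma_n\wedge t\in\cdot\,)\le e^{4nt}\,2^{30nt+y+1}\,\bB^t_{2,0}.
\]
Finally, $\PP(G_i=g)\le4t2^{-g}$ for $g\ge1$, so that $\EE[(3/2)^G]\le e^{12nt}$. Since $30\log(3/2)>12$, we have $\PP(E^c)\le(2/3)^y$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:profile}}

For $k\ge1$, let $L_k=T_k-T_{k-1}$ and $n_k=\lfloor aL_k/2\rfloor$. Let the $\Gamma^{(k)}$ be independent, and distributed as $T_{k-1}+\frac{L_k}2\Gamma_{n_k}$. The path $\Gamma^{(k)}$ goes from $T_k$ to $T_{k-1}$, and never goes lower. Let $\gamma$ be the concatenation of the following independent paths, in this order:
\[
\text{a staircase with base $0$ and size $1$},\quad\dots,\ \Gamma^{(3)},\ \Gamma^{(2)},\ \Gamma^{(1)},\quad\text{a Brownian motion from $T_0$ to $0$}.
\]
It is continuous as a map to $[0,\infty]$, so it is a profile.

$\diamond$ We first compute its rate. For $s\ge1$, $N_\gamma(s,\infty)-1$ is the number of dips which are at most $s$. Every block visits $\infty$, so the dips of $\gamma$ are exactly the minima of the ascents and the dips of the blocks. By \eqref{eq:dips}, an ascent and a block together have at most three dips, with intensity the Lebesgue measure on $(0,2)$. Thus $N_\gamma(s,\infty)-1$ is a sum of independent variables with values in $\{0,1,2,3\}$, and its mean is $as+O(\log\log s)$. By Bernstein's inequality, it deviates from its mean by more than $s^{3/4}$ with a probability which is summable over the integers $s$. By monotonicity in $s$, the rate of $\gamma$ is $a$.

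$\diamond$ We now bound its cost. Let $t$ be an integer in $[T_k,T_{k+1})$, with $k\ge1$. The paths $\Gamma^{(j)}$ with $T_{j-1}\ge t$ disappear when we truncate at $t$. To each of the $O(\log\log t)$ others, we apply Lemma \ref{le:onescale} at the level $2(t-T_{j-1})/L_j$, with $y=(1+a)t^{3/4}$. The corresponding term $n_j\Lambda$ is at most
\begin{align*}
&Ca\,(t-T_k)&&\text{for }j=k+1,\\
&\kappa aT_k+Ca\,(t-T_k)&&\text{for }j=k,\\
&CaL_j\log t&&\text{for }j<k.
\end{align*}
Since $T_{k-1}\le\sqrt t$, the terms with $j<k$ add up to $o(t)$, and so do the errors $Cy$. By \eqref{eq:stair}, the staircase contributes a factor at most $16t^2$. The Brownian paths with which we compare concatenate, after truncation, into a measure which is at most $\bB^t_{1,0}$. If $E_t$ is the intersection of the events given by Lemma \ref{le:onescale}, we obtain
\[
\PP(E_t,\ \gamma\wedge t\in\cdot\,)\le\exp\big(\kappa aT_k+2Ca(t-T_k)+o(t)\big)\,\bB^t_{1,0},
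\]
where $C$ does not depend on $a$. Since $\sum_t\PP(E_t^c)<\infty$, the event $E=\bigcap_{t\ge t_*}E_t$ has positive probability for $t_*$ large enough. This proves the proposition. \qed

\section{From profiles to the plane}\label{sec:plane}

We now show that a profile whose cost stays below $2t$ is realised around some points of the plane, and that the margin bounds the size of this set of points from below.

\begin{proposition}\label{prop:transfer}
Let $\alpha>0$, and let $g\ge0$ be non-decreasing, with $\liminf_{t\to\infty}g(t)/t>0$. Assume that there exists a random profile with rate $\alpha$ and cost at most $2t-g(t)$. Then, almost surely,
\[
\dimP\cT_\alpha\ge\limsup_{t\to\infty}\frac{g(t)}t .
\]
\end{proposition}

\subsection{Discretisation}

Let $t_k=k^2$. For a profile $\gamma$, let $\gamma_n$ be its trace on $\{t_0,\dots,t_n\}$, and let $P_n$ be the law of this trace under $\bB_{1,0}$. Let $Q$ be the law of the profile of Proposition \ref{prop:transfer}, restricted to the event $E$ which appears in the definition of its cost.

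By \eqref{eq:ruin}, we have $Q(N_\gamma(t_k,t_{k+1})\ge k^4)\le e^{Ck^2-k^3}$ for large $k$, and this is summable. Recall also that $N_\gamma(t_j,t_k)$ is eventually constant in $k$. By the Borel--Cantelli lemma and Egorov's theorem, we can restrict $Q$ further, keeping it non-zero, in such a way that $Q$-almost every $\gamma$ satisfies
\begin{align}
N_\gamma(t_k,t_{k+1})&\le Kk^4&&\text{for all }k\ge1,\label{eq:poly}\\
|N_\gamma(t_j,t_k)-\alpha t_j|&\le\varepsilon_jt_j&&\text{for all }j\ge1\text{ and }k\ge k(j).\label{eq:unif}
\end{align}
Here $K$, the integers $k(j)>j$ and the sequence $\varepsilon_j\to0$ are deterministic. Set
\[
M_n(\eta)=\frac{Q(\gamma_n=\eta)}{P_n(\eta)},\qquad M_n^*=\sup_\eta M_n(\eta).
\]
Under $\bB_{1,0}$, the sequence $M_n(\gamma_n)$ is a martingale. In particular $M_n^*$ is non-decreasing, and by assumption
\begin{equation}\label{eq:sup}
M_n^*\le\exp\big(2t_n-g(t_n)+o(t_n)\big).
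\end{equation}

Let $r_k=2e^{-t_k-3}$, and let $\mathcal C_k(z)$ be the circle with centre $z$ and radius $r_k$. We build a tree of points, with generations $V_k$. Let $V_1=\{(\frac12,0)\}$. The children of $v\in V_k$ form a maximal $4r_{k+1}$-separated subset of $\bar D(v,r_k/8)$, the same for all $v$ up to translation. Then
\begin{equation}\label{eq:V}
|V_n|\ge C^{-n}e^{2t_n}.
\end{equation}
For $v\in V_k$, let $B_v=\bar D(v,r_k/4)$. This disc contains the discs of all the descendants of $v$, and two distinct discs of generation $k$ are at distance at least $3r_k$.

Let $z\in V_n$. The disc $\bar D(z,r_0)$ is contained in $\DD\setminus\{0\}$. If $W$ hits $\mathcal C_1(z)$, then for $k\le n$ we let $\omega_k(z)$ be the trace of $R_z-3$ on $\{t_0,\dots,t_k\}$, between the first visit to $\mathcal C_1(z)$ and the next visit to $\mathcal C_0(z)$. Its conditional law is $P_k$. We set $X(z)=M_n(\omega_n(z))$ in that case, and $X(z)=0$ otherwise. We also set $Y(z)=X(z)$ if $W$ does not come back to $\mathcal C_1(z)$ after this visit to $\mathcal C_0(z)$, and $Y(z)=0$ otherwise. By the strong Markov property,
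\begin{equation}\label{eq:first}
C^{-1}\le\EE[Y(z)]\le\EE[X(z)]\le1.
\end{equation}

\subsection{Two-point estimate}

For distinct $z,w\in V_n$, let $m(z,w)\ge2$ be the first generation in which their ancestors differ. We set $m(z,z)=n+1$.

\begin{lemma}\label{le:decouple}
For all $n$ and all $z,w\in V_n$, we have $\EE[X(z)X(w)]\le CM^*_{m(z,w)+1}$.
\end{lemma}

\begin{proof}
Let $m=m(z,w)$. If $m\ge n-1$, we bound $X(w)$ by $M_n^*$ and use \eqref{eq:first}. Assume then $m\le n-2$, and let $\rho=r_{m+1}/r_m=e^{-2m-1}$.

$\diamond$ Consider a Brownian motion started on $\mathcal C_{m+1}(w)$ and stopped when it hits $\mathcal C_m(w)$, at a point $Z$. By the formula for the Poisson kernel, from any starting point in $\bar D(w,r_{m+1})$, the exit point has density $1+O(\rho)$ with respect to the uniform law. From $\mathcal C_{m+1}(w)$, the probability $p$ to hit $\mathcal C_m(w)$ before $\mathcal C_{m+2}(w)$ is at least $\frac12$. On that event, the density of $Z$ is
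\[
\big(1+O(\rho)\big)-(1-p)\big(1+O(\rho)\big)=p\,\big(1+O(\rho)\big).
\]
Fix now the sequence in which the circles $\mathcal C_m(w),\dots,\mathcal C_n(w)$ are visited, and apply the strong Markov property at the beginning of its last step. Given this sequence, $Z$ still has density $1+O(\rho)$. By Bayes' formula, the conditional probability of any sequence given $Z$ is at most $1+C\rho$ times its unconditional probability, and the latter does not depend on the starting point.

$\diamond$ We cut $W$ into inner pieces, which go from $\mathcal C_{m+1}(w)$ to $\mathcal C_m(w)$, and the outer pieces between them. Let $\mathcal G$ be generated by the outer pieces. Given $\mathcal G$, the inner pieces are independent Brownian motions conditioned on their exit points. Since $3r_m\le|z-w|\le r_{m-1}/2$, the disc $\bar D(w,r_m)$ meets none of the circles $\mathcal C_k(z)$. Thus $X(z)$ is $\mathcal G$-measurable, and so is $\omega_{m+1}(w)$.

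Let $J$ be the number of steps from $t_m$ to $t_{m+1}$ in $\omega_{m+1}(w)$. By the first part of the proof and the martingale property, on the event that $W$ hits $\mathcal C_1(w)$,
\[
\EE[X(w)\,|\,\mathcal G]\le(1+C\rho)^J\,M_{m+1}(\omega_{m+1}(w)).
\]
By \eqref{eq:poly}, the right-hand side vanishes unless $J\le Km^4$. It is therefore at most $CM^*_{m+1}$, and we conclude with \eqref{eq:first}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:transfer}}

Let $\mu_n=|V_n|^{-1}\sum_{z\in V_n}Y(z)\delta_z$, and fix $\theta\in(0,1)$.

$\diamond$ The proportion of pairs with $m(z,w)=m$ is at most $1/|V_{m-1}|$. By Lemma \ref{le:decouple}, \eqref{eq:sup} and \eqref{eq:V}, for $1\le j\le n$,
\[
\sum_{v\in V_j}\EE\big[\mu_n(B_v)^2\big]\le C\sum_{m>j}\frac{M^*_{m+1}}{|V_{m-1}|}\le\sum_{m>j}e^{-g(t_m)+o(t_m)} .
\]
Since $g$ is non-decreasing and grows at least linearly, the variables
\[
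I_n=\sum_{j=1}^ne^{\theta g(t_j)}\sum_{v\in V_j}\mu_n(B_v)^2
\]
satisfy $\EE[I_n]\le\sum_mm\,e^{-(1-\theta)g(t_m)+o(t_m)}\le C$. The term $j=1$ bounds the second moment of the total mass of $\mu_n$. By \eqref{eq:first} and the inequalities of Paley--Zygmund and Markov, there is $C$ such that the events $\{\mu_n(\DD)\ge C^{-1},\ I_n\le C\}$ have probabilities bounded away from $0$. The event $H$ that infinitely many of them occur thus has positive probability.

On $H$, let $\mu\ne0$ be a weak limit point of the $\mu_n$ along these indices, chosen measurably. The discs $B_v$ of a given generation are compact and disjoint, and they carry $\mu_n$ for large $n$. Their masses thus converge along the subsequence. Since $\mu(D(x,r_j))=\mu(B_v)$ for $x\in B_v$ and $v\in V_j$, we get
\[
\int\sum_{j\ge1}e^{\theta g(t_j)}\mu(D(x,r_j))\dd\mu(x)\le C.
\]
As $t_{j+1}/t_j\to1$, it follows that $\mu$ satisfies \eqref{eq:local} with $d=\theta\limsup g(t)/t$.

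$\diamond$ Let $x$ be in the support of $\mu$. Along a subsequence, it is the limit of points $z_n\in V_n$ with $Y(z_n)>0$. Fix $j\ge1$ and $k\ge k(j)$. For $n\ge k$, the number $N_{z_n}(t_j+3,t_k+3)$ can be read from $\omega_n(z_n)$, and by \eqref{eq:unif} it lies within $\varepsilon_jt_j$ of $\alpha t_j$. When $z_n$ is close enough to $x$,
\[
N_x(t_j+2,t_k+4)\le N_{z_n}(t_j+3,t_k+3)\le N_x(t_j+4,t_k+2).
\]
Letting $k\to\infty$ gives $N_x(t_j+2,\infty)\le(\alpha+\varepsilon_j)t_j$ and $N_x(t_j+4,\infty)\ge(\alpha-\varepsilon_j)t_j$. Since $N_x(s,\infty)$ is monotone in $s$, we deduce that $x\in\cT_\alpha$.

$\diamond$ It remains to go from positive probability to probability one. For $r<1$, let $\sigma_r$ be the exit time from $D(0,r)$, and let $H_r$ be the event that $H$ holds for the path $r^{-1}W$ stopped at $\sigma_r$. Then $\PP(H_r)=\PP(H)$. By Blumenthal's zero-one law, $H_{1/i}$ almost surely holds for infinitely many integers $i$.

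On $H_r$, we have a measure $\mu$ on $D(0,r)$ which is determined by the path up to $\sigma_r$, satisfies \eqref{eq:local}, and is carried by the set $\cT_\alpha$ of this stopped path. Points are polar. By the strong Markov property and Fubini's theorem, almost surely $\mu$-almost every $x$ is not visited after $\sigma_r$. For such $x$, the numbers $N_x(s,\infty)$ are the same for the stopped path and for the whole path, so that $\mu$ is carried by $\cT_\alpha$. Hence $\dimP\cT_\alpha\ge\theta\limsup g(t)/t$ almost surely, and we let $\theta\to1$. \qed

\section{Proof of the lower bounds}\label{sec:lower}

We set $\alpha_0=2/C_0$, where $C_0$ is given by Proposition \ref{prop:profile}.

\subsection{End of the proof of Theorem \ref{th:exact}}

Let $\alpha<\alpha_0$. Proposition \ref{prop:profile} gives a profile with rate $\alpha$ and cost at most $2t-g(t)$, where
\[
g(t)=2t-\alpha\Phi(t)=(2-C_0\alpha)\,t+\alpha(C_0-\kappa)\,T(t).
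\]
This function is non-decreasing, it is at least $(2-C_0\alpha)t$, and $g(T_k)=(2-\kappa\alpha)T_k$. By Proposition \ref{prop:transfer}, almost surely $\dimP\cT_\alpha\ge2-\kappa\alpha$. Together with Section \ref{sec:upper}, this proves Theorem \ref{th:exact}.

\subsection{End of the proof of Theorem \ref{th:gap}}

For larger $\alpha$, we produce a small part of the excursions with Proposition \ref{prop:profile}, and the rest with a profile which is almost optimal for the Hausdorff dimension.

We extract the latter from the tree model of \cite{AQZ}. Take the rooted binary tree, and add a parent to the root. For each $n$, run a simple random walk on the tree cut at generation $n$, from the root until it hits the parent of the root. These walks are coupled so that each is the trace of the next. For an infinite ray $\xi$, let $N(\xi,j)$ be the limit, as $n\to\infty$, of the number of excursions of the $n$-th walk from $\xi_n$ which reach generation $j$. By \cite[Theorem 1.4]{AQZ}, for $0<a<(\log2)/c^*$, the set of rays with $N(\xi,j)/j\to a$ has Hausdorff dimension $\log2-c^*a>0$ with positive probability, where $c^*$ is the constant of \eqref{eq:AQZ}. We only use that this set is non-empty with positive probability.

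\begin{lemma}\label{le:extract}
For all $c>c^*$ and $a>0$, there exists a random profile with rate $a$ and cost at most $cat$.
\end{lemma}

\begin{proof}
Assume first $a=(\log2)/c$. We condition on the existence of a ray $\xi$ with $N(\xi,j)/j\to a$, and we choose one measurably \cite[Theorem 18.1]{Kechris}. Label the vertices of a ray $0,1,2,\dots$, starting from the parent of the root. Along a fixed ray, and before conditioning, the trace of the walks on $\{0,\dots,t+1\}$ is a simple random walk started from $1$, reflected at $t+1$ and stopped at $0$. There are $2^t$ vertices with label $t+1$. By a union bound, the law of the trace along $\xi$ is at most $C2^t$ times the law of this random walk.

The traces along $\xi$ are consistent. They define an ordered family of steps, with finitely many steps from each $k\ge1$. We replace each step from $k$ with an independent Brownian motion started from $k$, stopped when it leaves $(k-1,k+1)$, and conditioned to leave on the prescribed side. Concatenating these pieces, with the value $\infty$ at the accumulation times, we get a profile $\gamma$ with rate $a$.

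The steps from the levels $k\le t$ are determined by the trace on $\{0,\dots,t+1\}$, and the other pieces do not go below $t$. Thus $\gamma\wedge t$ is obtained from this trace through a Markov kernel, which maps the law of the random walk to $\bB^t_{1,0}$. The cost of $\gamma$ is therefore at most $t\log2=cat$.

For $\lambda>0$, consider the path $\lambda\gamma$, preceded by a Brownian motion from $1$ to $\lambda$ conditioned to avoid $0$. It is a profile with rate $a/\lambda$, and by Brownian scaling its cost is at most $cat/\lambda$. This gives all the other values of $a$.
\end{proof}

\begin{lemma}\label{le:sum}
If there exist random profiles with rates $a,a'$ and costs at most $h,h'$, then there exists one with rate $a+a'$ and cost at most $h+h'$.
\end{lemma}

\begin{proof}
Take the two profiles $\gamma,\gamma'$ independent. Concatenate a Brownian motion from $1$ to $2$ conditioned to avoid $0$, the path $1+\gamma$, and the path $\gamma'$. The rates add up. The truncation of the result at $t\ge2$ is a function of the first piece, of $\gamma\wedge t$ and of $\gamma'\wedge t$. If $\gamma$ and $\gamma'$ had law $\bB_{1,0}$, the law of the result would be at most $2\bB_{1,0}$. Hence the costs add up as well.
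\end{proof}

Let now $\alpha\in(0,2/c^*)$, and let
\[
0<a<\min\Big(\alpha,\ \frac{2-c^*\alpha}{C_0}\Big)=\min\Big(\alpha,\ \alpha_0\big(1-\tfrac{c^*\alpha}2\big)\Big).
\]
For $c>c^*$ close enough to $c^*$, the number $\delta=2-c(\alpha-a)-C_0a$ is positive. We apply Proposition \ref{prop:profile} with rate $a$, Lemma \ref{le:extract} with rate $\alpha-a$, and Lemma \ref{le:sum}. This gives a profile with rate $\alpha$ and cost at most $2t-g(t)$, where
\[
g(t)=2t-c(\alpha-a)t-a\Phi(t)=\delta t+a(C_0-\kappa)\,T(t).
\]
By Proposition \ref{prop:transfer}, almost surely $\dimP\cT_\alpha\ge2-c(\alpha-a)-\kappa a$. Letting $c$ decrease to $c^*$ and using \eqref{eq:AQZ}, we get
\[
\dimP\cT_\alpha\ge\dimH\cT_\alpha+(c^*-\kappa)\,a .
\]
Since $c^*>0.61>\kappa$, the first point of Theorem \ref{th:gap} follows by letting $a$ increase to its upper bound.

\begin{thebibliography}{99}

\bibitem{AHS} E.~A\"id\'ekon, Y.~Hu and Z.~Shi. Points of infinite multiplicity of planar Brownian motion: measures and local times. \emph{Ann. Probab.} 48 (2020), 1785--1825.

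\bibitem{AQZ} E.~A\"id\'ekon, D.~Qian and O.~Zeitouni. Thick points of planar Brownian motion via excursion counts. arXiv:2612.26151, 2026.

\bibitem{BBK} R.~F.~Bass, K.~Burdzy and D.~Khoshnevisan. Intersection local time for points of infinite multiplicity. \emph{Ann. Probab.} 22 (1994), 566--625.

\bibitem{BP} I.~Benjamini and Y.~Peres. Tree-indexed random walks on groups and first passage percolation. \emph{Probab. Theory Related Fields} 98 (1994), 91--112.

\bibitem{DPRZ} A.~Dembo, Y.~Peres, J.~Rosen and O.~Zeitouni. Thick points for planar Brownian motion and the Erd\H{o}s--Taylor conjecture on random walk. \emph{Acta Math.} 186 (2001), 239--270.

\bibitem{DEK} A.~Dvoretzky, P.~Erd\H{o}s and S.~Kakutani. Points of multiplicity $\mathfrak c$ of plane Brownian paths. \emph{Bull. Res. Council Israel} 7F (1958), 175--180.

\bibitem{Falconer} K.~Falconer. \emph{Techniques in Fractal Geometry}. Wiley, 1997.

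\bibitem{Jego} A.~Jego. Planar Brownian motion and Gaussian multiplicative chaos. \emph{Ann. Probab.} 48 (2020), 1597--1643.

\bibitem{Kechris} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{LeGall} J.-F.~Le~Gall. Le comportement du mouvement brownien entre les deux instants o\`u il passe par un point double. \emph{J. Funct. Anal.} 71 (1987), 246--262.

\bibitem{LP} R.~Lyons and R.~Pemantle. Random walk in a random environment and first-passage percolation on trees. \emph{Ann. Probab.} 20 (1992), 125--136.

\bibitem{MP} P.~M\"orters and Y.~Peres. \emph{Brownian Motion}. Cambridge University Press, 2010.

\bibitem{Taylor} S.~J.~Taylor. The measure theory of random fractals. \emph{Math. Proc. Cambridge Philos. Soc.} 100 (1986), 383--406.

\end{thebibliography}

\end{document}
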